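\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}

\newcommand{\rd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\im}{{\rm i}}
\newcommand{\del}{\partial}
\newcommand{\vol}{{\rm vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Gravitational MHV Amplitudes on\\ Arbitrary Self-Dual Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We expand the Mason--Skinner generating function for gravitational MHV amplitudes around an arbitrary self-dual vacuum spacetime. The $n$-graviton amplitude is the integral of a single Hodges determinant, in which the dotted momentum spinors are replaced by commuting covariant derivatives. The formula is exact in the background, needs no sum over tail terms, and is totally symmetric once the helicity factor is removed.

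We then apply it to all multi-centre Gibbons--Hawking instantons. On self-dual Taub--NUT we perform the spacetime integral for every $n$. The amplitude is a rational function, equal to a Taylor coefficient of a Gaussian times an explicit $(n-1)\times(n-1)$ determinant.
\end{abstract}

\section{Introduction}

Tree amplitudes with two negative helicity gravitons, the MHV amplitudes, are far simpler than the Feynman rules suggest. Mason \& Skinner~\cite{MS} traced this to the integrability of the self-dual Einstein equations. The positive helicity gravitons combine into a self-dual spacetime, and the amplitude is one integral over that spacetime, bilinear in the other two gravitons. By expanding this generating function around flat space they proved the formula of Berends, Giele \& Kuijf~\cite{BGK}. The flat space amplitude has since been written as a sum over trees~\cite{NSVW} and, most compactly, as Hodges' determinant~\cite{Hodges}.

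The generating function can equally be expanded around a curved self-dual spacetime $M$. This has been done for radiative spacetimes~\cite{AMS0,AMS2} and for self-dual Taub--NUT~\cite{ABMS2}. In both cases the answer is much more complicated than Hodges' formula. It is a sum of ever larger determinants, whose extra rows describe `tails' produced by scattering off the background, and each extra row brings a further integral over a sphere. The purpose of this paper is to show that one determinant suffices, and that it is the same determinant on every self-dual vacuum background.

We set up the problem in section~\ref{sec:setup}. Each graviton is specified by a constant spinor $\lambda_i$ and a function $f_i$ on $M$ with $\lambda_i^\alpha\nabla_{\alpha\dot\alpha}f_i=0$, the curved analogue of $\e^{\im p_i\cdot x}$. In section~\ref{sec:twistor} we add the positive helicity gravitons to $M$ one at a time. Each step uses only a Poisson bracket on $M$ and leaves that bracket unchanged. By Darboux's theorem the bracket is locally the same as in flat space, so the combinatorics of the expansion cannot depend on the curvature. In section~\ref{sec:amps} we combine this with a direct calculation of the three-point amplitude, and find for all $n\geq3$
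\be
\cM_n(1^-2^-3^+\cdots n^+)=\la12\ra^8\,\cH_n\ ,\qquad
\cH_n=\int_M\vol\ \frac{\det\,(\Phi_{ij})_{i,j=4}^n}{(\la12\ra\la23\ra\la31\ra)^2}\ f_1f_2\cdots f_n\ .
\label{main}
\ee
Here $\Phi$ is the $n\times n$ matrix of differential operators
\be
\Phi_{ij}=\frac{[D_i\,D_j]}{\la ij\ra}\ ,\qquad
\Phi_{ii}=-\sum_{j\neq i}\Phi_{ij}\frac{\la\xi j\ra^2}{\la\xi i\ra^2}\ ,\qquad
D_{i\,\dot\alpha}=\frac{\xi^\alpha\nabla^{(i)}_{\alpha\dot\alpha}}{\la\xi i\ra}\ ,
\label{Phi}
\ee
where $\nabla^{(i)}$ is the background Levi-Civita connection acting on $f_i$ alone and $\xi$ is a constant reference spinor. The entries of $\Phi$ commute because the curvature is self-dual. We also prove that $\cH_n$ is independent of $\xi$ and symmetric in all $n$ gravitons, although momentum is not conserved. These statements are identities between integrands, modulo exact forms, and require no assumption about the topology or the symmetries of $M$.

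In section~\ref{sec:GH} we take $M$ to be a Gibbons--Hawking instanton with any number of centres. We check that the exact forms integrate to zero, so that \eqref{main} gives the MHV amplitudes on Eguchi--Hanson, on the other $A$-type ALE spaces and on multi-Taub--NUT. For a single centre, section~\ref{sec:TN} evaluates the remaining integral at every multiplicity. The result, equation~\eqref{TN}, is a rational function with poles only where some $\la ij\ra$ or the squared momentum transfer vanishes.

\smallskip

The closest earlier work is that of Adamo, Mason \& Sharma~\cite{AMS0,AMS2} and of Adamo, Bogna, Mason \& Sharma~\cite{ABMS2}, based on the twistor sigma model of~\cite{AMS1}. There the background is presented as a deformation of flat twistor space, and the tails come from the higher derivatives of its Hamiltonian. The Taub--NUT formula of~\cite{ABMS2} is a sum over $t$ of differentiated determinants of size $n+t-3$, integrated over $\mathbb{R}^3\times(S^2)^t$; the integrals were performed at low multiplicity. We use the external states of~\cite{ABMS1,ABMS2} (see also~\cite{GK}).

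Several of our tools are known in flat space. Nilpotent superpositions of self-dual gravitons are the perturbiners of Rosly \& Selivanov~\cite{RS}, and the action of twistor functions on self-dual metrics is studied in~\cite{DM}. Miller~\cite{Miller} wrote the flat space perturbiner both as a sum over trees of bidifferential operators and through a recursion that adds one graviton at a time. Guevara, Himwich \& Miller~\cite{GHM} proved that Hodges' determinant obeys the algebraic recursion that we use in appendix~\ref{sec:forest}, building on the matrix-tree interpretation of~\cite{FH,AM}. What is new here is that this recursion computes the generating function around any background, together with the symmetry of the result and its evaluation on instantons.

\subsection{Conventions and notation}

Spacetime is either a complex four-manifold, or a real analytic one whose fields may be complex and which we complexify locally when convenient. We call it self-dual when its undotted spinors can be chosen covariantly constant. Self-dual gravitons have positive helicity, so our conventions are the parity conjugate of those in~\cite{MS}.

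We write $\lambda=o+z\xi$ with $\la\xi o\ra=1$. Then $\la\xi i\ra=1$ and $\la ij\ra=z_{ij}:=z_i-z_j$. The $z_i$ are always finite and distinct. The symbol $\simeq$ denotes equality of four-forms modulo exact forms. We omit the gravitational coupling and the numerical normalization of the states.

\section{MHV Amplitudes on Self-Dual Backgrounds}
\label{sec:setup}

\subsection{The background}

A self-dual vacuum metric is equivalent~\cite{Plebanski,Penrose} to three two-forms $\Sigma^{\alpha\beta}$ such that
$\Sigma(z):=\lambda_\alpha\lambda_\beta\Sigma^{\alpha\beta}=\Sigma_0+z\Sigma_1+z^2\Sigma_2$
obeys
\be
\rd\Sigma(z)=0\ ,\qquad \Sigma(z)\wedge\Sigma(z)=0\ ,\qquad \vol:=\Sigma_0\wedge\Sigma_2\neq0
\label{SD}
\ee
for all $z$. Here and below, $\rd$ holds $z$ fixed. Expanding the second equation in $z$ gives
\be
\Sigma(z)\wedge\Sigma_2=\vol\ ,\qquad \Sigma(z)\wedge\Sigma(z')=(z-z')^2\,\vol\ .
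\label{wedges}
\ee
Locally $\Sigma(z)=\rd\mu^1\wedge\rd\mu^2$, where the $\mu$s are coordinates on the fibre of twistor space over $z$. We call a function or form on $M$ {\it $z$-holomorphic} if it is locally built from the $\mu$s and $\rd\mu$s. For a function this means $\rd f\wedge\Sigma(z)=0$, or equivalently $\lambda^\alpha\nabla_{\alpha\dot\alpha}f=0$.

The reference spinor defines a bracket on arbitrary functions by
\be
\{f,g\}\,\vol=\rd f\wedge\rd g\wedge\Sigma_2\ .
\label{bracket}
\ee
We call $(y,\tilde y)$ {\it Darboux coordinates} if $\Sigma_2=\rd\tilde y^1\wedge\rd\tilde y^2$ and $\vol=\rd y^1\wedge\rd y^2\wedge\Sigma_2$. In such coordinates $\{f,g\}=\del_{y^1}f\,\del_{y^2}g-\del_{y^2}f\,\del_{y^1}g$. By \eqref{wedges} one may take $y=\mu$ for any fixed $z$. Hence, when $f$ and $g$ are both $z$-holomorphic,
\be
\rd f\wedge\rd g=\{f,g\}\,\Sigma(z)\ ,
\label{fibre}
\ee
and the bracket is that of the twistor fibre. If instead $f_i$ and $f_j$ are holomorphic at different points $z_i$ and $z_j$, then
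\be
\rd f_i\wedge\rd f_j\wedge\Sigma(z)=(z-z_i)(z-z_j)\,\{f_i,f_j\}\,\vol\ ,
\label{quad}
\ee
since both sides are quadratics in $z$ with the same zeros and leading coefficient.

The metric supplies a preferred class of Darboux coordinates. The surfaces of constant $\tilde y$ are spanned by $D_{\dot\alpha}=\xi^\alpha\nabla_{\alpha\dot\alpha}$, and are totally geodesic because $\xi$ is parallel. On a self-dual background $[\nabla_{\alpha\dot\alpha},\nabla_{\beta\dot\beta}]$ is proportional to $\varepsilon_{\alpha\beta}$, so the $D_{\dot\alpha}$ commute on any spinor field. The connection induced on these surfaces is therefore flat and torsion-free, and it preserves the Poisson bivector. Its suitably normalized affine coordinates are Darboux coordinates in which $D=\del/\del y$. We normalize the square bracket so that $[D_1D_2]\,f_1f_2=\{f_1,f_2\}$.

\subsection{External states and the generating function}

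The $i^{\rm th}$ graviton is specified by $z_i$ and a $z_i$-holomorphic function $f_i$. Its twistor representative is $f_i\,\bar\delta(z-z_i)$, where $\bar\delta(z)=\bar\del\,z^{-1}$. The momentum eigenstates used in~\cite{MS,AMS2,ABMS2} are all of this kind.

For positive helicity, the representative is the Hamiltonian of a deformation of twistor space. For negative helicity ($a=1,2$) it gives a linearized Weyl spinor $\lambda_{a\alpha}\lambda_{a\beta}\lambda_{a\gamma}\lambda_{a\delta}f_a$, with spin connection
\be
\gamma_{a\,\alpha\beta}=\lambda_{a\alpha}\lambda_{a\beta}\,b_a\ ,\qquad \rd b_a=f_a\,\Sigma(z_a)\ .
\label{b}
\ee
The $z_a$-holomorphic one-form $b_a$ always exists locally. We take it to be given globally, as part of the state.

The generating function of~\cite{MS} is $\int\Sigma^{\alpha\beta}\wedge\gamma_{1\,\alpha}{}^{\gamma}\wedge\gamma_{2\,\beta\gamma}$. It is the term by which the Plebanski action differs from that of self-dual gravity, evaluated on a solution of the latter. On the states \eqref{b} it is a constant multiple of
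\be
\cG=-z_{12}\int_M\Omega\wedge b_1\wedge b_2\ ,\qquad
\Omega:=2\lambda_{1\alpha}\lambda_{2\beta}\Sigma^{\alpha\beta}=\Sigma(z_1)+\Sigma(z_2)-z_{12}^2\Sigma_2\ .
\label{G}
\ee
Now deform twistor space by the Hamiltonian $\sum_{j=3}^n\eps_jf_j\,\bar\delta(z-z_j)$, where the $\eps_j$ commute and $\eps_j^2=0$, and hold the twistor data of $b_1$ and $b_2$ fixed. Following~\cite{MS,AMS2,ABMS2}, the MHV amplitude $\cM_n$ on $M$ is defined to be the coefficient of $\eps_3\cdots\eps_n$ in $\cG$.

\section{Deforming the Twistor Lines}
\label{sec:twistor}

\subsection{Adding one graviton}
\label{sec:one}

Let $h$ be $z_0$-holomorphic and let $v=\{h,\,\cdot\,\}$. In Darboux coordinates with $y=\mu$ at $z_0$, the function $h$ depends on $y$ only, so $\iota_v\Sigma_2=0$ and $\iota_v\Sigma(z_0)=-\rd h$. Thus $\iota_v\Sigma(z)$ is linear in $z$, and
\be
\iota_v\Sigma(z)=-\rd h+(z-z_0)\,\alpha\ ,\qquad \alpha:=\iota_v\Sigma_1\ .
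\label{contract}
\ee
For each $z\neq z_0$, act on $\Sigma(z)$ and on all $z$-holomorphic functions and forms with
\be
1+\frac{\eps}{z-z_0}\,\cL_v\ .
\label{step}
\ee
Since $\eps^2=0$, this operator commutes with $\rd$ and preserves wedge products. By \eqref{contract} it sends
\be
\Sigma(z)\ \mapsto\ \Sigma(z)+\eps\,\rd\alpha\ .
\label{newSigma}
\ee
The pole has cancelled and the result is again quadratic in $z$. It is therefore a new solution of \eqref{SD}, and \eqref{step} maps $z$-holomorphic objects of the old solution to those of the new one.

Equation \eqref{newSigma} leaves $\Sigma_2$ alone. It also leaves $\vol=\Sigma(z)\wedge\Sigma_2$ alone, because $\cL_v$ annihilates both $\Sigma_2$ and $\Sigma(z_0)\wedge\Sigma_2$. Hence {\it adding a graviton changes neither the volume form nor the bracket}.

\subsection{Adding many gravitons}

This argument still applies if the data already depend on other nilpotent parameters. We can therefore add a set $S$ of gravitons in succession, using \eqref{step} at each stage to transport the wavefunctions that have not yet been used. A hat will denote the result.

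Let $R$ be a set of further labels, and let $C_S(f)$ be the coefficient of $\prod_{j\in S}\eps_j$ in $\prod_{a\in R}\hat f_a$. It is linear in each $f_i$ with $i\in R\cup S$. Suppose that graviton $m$ is added first. The later steps involve only the bracket, which the first step has not changed, so
\be
C_S(f)=\sum_{i\neq m}\frac{1}{z_{im}}\,C_{S\setminus m}\big(\ldots,\{f_m,f_i\},\ldots\big)\ ,\qquad
C_\emptyset(f)=\prod_{a\in R}f_a\ ,
\label{recursion}
\ee
where $\{f_m,f_i\}$ takes the place of $f_i$. In Darboux coordinates this recursion has constant coefficients and makes no reference to the metric. We show in appendix~\ref{sec:forest} that its solution is
\be
C_S(f)=\det\,(\Phi_{ij})_{i,j\in S}\prod_{i\in R\cup S}f_i\ ,
\label{forest}
\ee
with $\Phi$ the matrix \eqref{Phi} on the labels $R\cup S$. In particular, the hatted fields do not depend on the order in which the gravitons are added.

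\subsection{The twistor interpretation}

We must check that this is the deformation that defines $\cM_n$. Let $F(z)$ be a local holomorphic function on twistor space, evaluated on the twistor lines. Adding graviton $j$ last shows that near $z_j$
\be
\hat F(z)=\frac{\eps_j}{z-z_j}\,\widehat{\{f_j,F(z_j)\}}+\hbox{regular}\ .
\label{pole}
\ee
We have used \eqref{fibre} to take the hat outside the bracket. Whenever a hatted quantity at $z_j$ multiplies $\eps_j$, graviton $j$ is understood to be omitted from it.

The map \eqref{step} has no other singularity on the Riemann sphere, including at $z=\infty$. Thus $\bar\del\hat F=\sum_j\eps_j\,\bar\delta(z-z_j)\,\widehat{\{f_j,F\}}$, which is the equation for holomorphic curves in the deformed twistor space~\cite{Penrose,MS}. Our solutions reduce to the original lines at $\eps_j=0$, so they are the four-parameter family of deformed lines. The forms $\hat\Sigma(z)$ and $\hat b_a$ are the pullbacks to these lines of the fixed twistor data, as required.

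The reference spinor only fixes how the deformed lines are labelled by points of $M$. Indeed, moving $\xi$ from $z=\infty$ to $z=\zeta$ multiplies the variation $\{h,F\}/(z-z_0)$ by $(z-\zeta)^2/(z_0-\zeta)^2$. The change is $\{h,F\}$ times a polynomial of degree one in $z$. By \eqref{quad},
\be
(z+z_0)\,\{h,F(z)\}\,\vol=-\rd h\wedge\rd F(z)\wedge\Sigma_1\ ,
\ee
so this change is the derivative of $F$ along a vector field that does not depend on $z$. All subsequent steps commute with diffeomorphisms. Changing $\xi$ in any one step therefore alters the integrand of $\cG$ by a Lie derivative, which is exact.

\section{The MHV Amplitudes}
\label{sec:amps}

\subsection{Three gravitons}

We first vary \eqref{G} with a single graviton $h=f_3$, and translate $z$ so that $z_3=0$. From \eqref{b}, \eqref{step} and \eqref{newSigma},
\be
\delta\Omega=2\,\rd\alpha\ ,\qquad
\delta b_a=\frac{1}{z_a}\Big(f_a\,\iota_v\Sigma(z_a)+\rd(\iota_vb_a)\Big)\ .
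\ee
Equation \eqref{wedges} gives $\Omega\wedge\Sigma(z_a)=0$, so $\Omega\wedge b_1$ and $\Omega\wedge b_2$ are closed and the terms $\rd(\iota_vb_a)$ contribute exact forms. Integrating the term in $\rd\alpha$ by parts leaves
\be
\delta(\Omega\wedge b_1\wedge b_2)\simeq
f_1\Big(2\alpha\wedge\Sigma(z_1)+\frac{1}{z_1}\,\Omega\wedge\iota_v\Sigma(z_1)\Big)\wedge b_2-(1\leftrightarrow2)\ .
\ee
Now contract $v$ into $\Sigma(z_1)\wedge\Sigma(z_1)=0$ and $\Omega\wedge\Sigma(z_1)=0$. Using \eqref{contract}, we obtain
\be
\alpha\wedge\Sigma(z_1)=\frac{1}{z_1}\,\rd h\wedge\Sigma(z_1)\ ,\qquad
\Omega\wedge\iota_v\Sigma(z_1)=\frac{z_{12}}{z_1}\,\rd h\wedge\Sigma(z_1)\ .
\ee
One more integration by parts gives $f_1\,\rd h\wedge\Sigma(z_1)\wedge b_2\simeq-z_{12}^2\,hf_1f_2\,\vol$, which is symmetric in $1$ and $2$. The coefficients combine to
\be
\frac{2}{z_1}+\frac{z_{12}}{z_1^2}-\frac{2}{z_2}-\frac{z_{21}}{z_2^2}=\frac{z_{12}^3}{z_1^2z_2^2}\ .
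\ee
Restoring $z_3$ and the prefactor in \eqref{G}, we conclude that on any self-dual background
\be
\cM_3=\frac{z_{12}^8}{(z_{12}z_{23}z_{31})^2}\int_M\vol\ f_1f_2f_3\ .
\label{three}
\ee

\subsection{Any number of gravitons}

For general $n$, add the gravitons $S=\{4,\ldots,n\}$ first and graviton $3$ last. The calculation just given applies to the background deformed by $S$, whose volume form is still $\vol$. Hence $\cM_n=z_{12}^8\cH_n$, with
\be
\cH_n=\frac{1}{(z_{12}z_{23}z_{31})^2}\ [\eps_4\cdots\eps_n]\int_M\vol\ \hat f_1\hat f_2\hat f_3\ ,
\label{H}
\ee
where $[\eps_4\cdots\eps_n]$ extracts a coefficient. Equation \eqref{forest} with $R=\{1,2,3\}$ turns this into \eqref{main}. The primitives of the exact forms that we discarded are globally defined. They are polynomials in the parallel tensors of the background, the $f_i$, the $b_a$ and their covariant derivatives.

For plane waves in flat space, $D_i$ acts as multiplication by the dotted momentum spinor. The integral then conserves momentum and we recover Hodges' formula. In a curved background the dressed momentum $D\log f_i$ varies with position, and repeated derivatives act on it. The tails of~\cite{AMS2,ABMS2} are accounted for in this way by derivatives of the external wavefunctions alone. Those papers expand the same generating function, but we have not matched the two expansions term by term.

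\subsection{Permutation symmetry}
\label{sec:sym}

In flat space the symmetry of Hodges' formula follows from momentum conservation. The curved space substitute is \eqref{quad}. Take $n=4$ and put $J_{ij}=\{f_i,f_j\}f_kf_l\,\vol$, where $k,l$ are the other two labels. For each $i$ and all $z$,
\be
(z-z_i)\sum_{j\neq i}(z-z_j)\,J_{ij}=\rd f_i\wedge\rd\Big(\prod_{j\neq i}f_j\Big)\wedge\Sigma(z)\simeq0\ .
\ee
Modulo exact forms, the antisymmetric matrix $J_{ij}$ thus annihilates the vectors $(1,1,1,1)$ and $(z_1,\ldots,z_4)$. It follows that $J_{ij}\simeq\sum_{k<l}\varepsilon_{ijkl}\,z_{kl}\,J$ for a single class $J$, which is totally antisymmetric in the four gravitons. The integrand of $\cH_4$ is
\be
-\frac{1}{(z_{12}z_{23}z_{31})^2}\sum_{a=1}^3\frac{J_{a4}}{z_{a4}}
\simeq-\frac{J}{(z_{12}z_{23}z_{31})^2}\left(\frac{z_{23}}{z_{14}}+\frac{z_{31}}{z_{24}}+\frac{z_{12}}{z_{34}}\right)
=-\frac{J}{\prod_{i<j}z_{ij}}\ ,
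\ee
and this is totally symmetric.

For $n>4$, apply this result to the background deformed by gravitons $5,\ldots,n$. It shows that $\cH_n$ is invariant under $3\leftrightarrow4$. Equation \eqref{main} is manifestly symmetric in $\{1,2,3\}$ and in $\{4,\ldots,n\}$, and together these permutations generate the full symmetric group.

\section{Gibbons--Hawking Instantons}
\label{sec:GH}

We use the standard twistor description of the Gibbons--Hawking metrics~\cite{GH,Hitchin,HKLR}. A point of $\mathbb{R}^3$ is a quadratic $\eta(z)=x_0+x_1z+x_2z^2$ with $x_1$ real, $x_0=-\bar x_2$ and $|x|^2=x_1^2-4x_0x_2$. Given finitely many distinct centres $\eta_p$, factorize
\be
\eta-\eta_p=A_p(z)B_p(z)\ ,\qquad A_p=A_{p0}+A_{p1}z\ ,\quad B_p=B_{p0}+B_{p1}z\ ,
\ee
with $B_{p0}=-\bar A_{p1}$ and $B_{p1}=\bar A_{p0}$. The distance to the $p^{\rm th}$ centre is $r_p=A_{p0}B_{p1}-A_{p1}B_{p0}$. The manifold $M$ is the space of these factorizations, modulo phase rotations of the $A_p$ whose product is one. For a constant $\nu\geq0$, set
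\be
\varphi=\nu\Big(\frac{x_1}{2}+x_2z\Big)\ ,\qquad X=\e^{\varphi}\prod_pA_p\ ,\qquad Y=\e^{-\varphi}\prod_pB_p\ .
\ee
Then $\Sigma(z)=\rd\log X\wedge\rd\eta=\rd\varphi\wedge\rd\eta+\sum_p\rd A_p\wedge\rd B_p$ is quadratic in $z$, and $X$, $Y$ and $\eta$ are $z$-holomorphic. The metric is Gibbons--Hawking with potential $V=\nu+\sum_p1/r_p$. It is ALE when $\nu=0$ and multi-Taub--NUT when $\nu>0$.

Define $\e^\psi=\e^{-\nu x_1/2}\prod_pA_{p1}$. In the complex coordinates $(x_0,x_1,x_2,\psi)$ we have $\Sigma_2=\rd\psi\wedge\rd x_2$ and $\del\log X(0)/\del x_1=V$, so
\be
\vol=V\,\rd x_1\wedge\rd x_0\wedge\rd\psi\wedge\rd x_2\ ,\qquad
\{f,g\}=\frac1V\left(\frac{\del f}{\del x_1}\frac{\del g}{\del x_0}-\frac{\del f}{\del x_0}\frac{\del g}{\del x_1}\right)\ .
\label{GHbracket}
\ee
We orient $M$ so that $\vol$ is positive.

The external states are labelled by $z_i$, a complex number $c_i$ and a non-zero integer $q_i$, the charge under the circle action:
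\be
f_i=\e^{c_i\eta(z_i)}\times\begin{cases}X(z_i)^{q_i}&q_i>0\\ Y(z_i)^{-q_i}&q_i<0\end{cases}\ ,\qquad\quad
b_i=\frac{f_i}{q_i}\,\rd\eta(z_i)\ .
\label{states}
\ee
These are smooth on $M$ and obey \eqref{b}. The exponent $q_i\varphi(z_i)+c_i\eta(z_i)=:\im k_i\cdot x$ defines a complex three-momentum with $k_i^2+\omega_i^2=0$, where $\omega_i=\nu q_i/2$. For one centre, \eqref{states} are the minimal quasi-momentum eigenstates of~\cite{ABMS1,ABMS2}, on a background of mass $1/2\nu$.

It remains to define the integral and dispose of the exact forms. Take the momentum transfer $k=\sum_ik_i$ to be real and non-zero. Every integrand and every discarded primitive is linear in each state, so it is $\e^{\im k\cdot x}$ times a smooth form of charge $\sum_iq_i$. Integration over the circle gives zero unless
\be
\sum_iq_i=0\ ,
\ee
which we now assume. Far from the centres, the form multiplying $\e^{\im k\cdot x}$ is built from $x$, $A_p$, $B_p$, $1/r_p$ and $1/V$. It therefore has an expansion in descending powers of $|x|$ with smooth angular coefficients, and each derivative improves its decay by one power.

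Insert a smooth cutoff $\chi(x/\ell)$, with $\chi=1$ near the origin. Repeated integration by parts against $\e^{\im k\cdot x}$ shows that the limit $\ell\to\infty$ exists, and that any term containing $\rd\chi$ vanishes in this limit. So exact forms integrate to zero and \eqref{main} holds as an equality of amplitudes. Equations \eqref{recursion}, \eqref{GHbracket} and \eqref{states} express $\cM_n$ as a single three-dimensional Fourier transform of an explicit algebraic function, for any number of gravitons and centres.

\section{Self-Dual Taub--NUT}
\label{sec:TN}

Now take one centre, at the origin. Then $XY=\eta$, $\Sigma(z)=\rd X\wedge\rd Y$, and $(A_0,A_1,B_0,B_1)$ are global coordinates on $M=\mathbb{R}^4$. They are the Kustaanheimo--Stiefel variables~\cite{KS}, in which $\e^{\im k\cdot x}$ is a Gaussian. The obstacle to integrating \eqref{H} is the factor $1/V$ in each bracket. We will remove these factors by relabelling the deformed twistor lines.

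\subsection{Coordinates adapted to the circle action}

Let $S=\{4,\ldots,n\}$, $t_j=\eps_j\hat f_j$ and $\sigma_i={\rm sign}\,q_i$. Write $I_\pm$ for the set of gravitons with $\sigma_i=\pm1$, and $S_\pm=S\cap I_\pm$.

Each step \eqref{step} applies a vector field that annihilates $x_2$, and then divides by $z-z_j$. So $\hat\eta$, $\e^{-\nu x_2z}\hat X$ and $\e^{\nu x_2z}\hat Y$ are rational in $z$, and differ from their undeformed values by terms bounded at infinity. Since $\{f_j,\eta(z_j)\}=q_jf_j$, equation \eqref{pole} gives
\be
\hat\eta(z)=\hat x_0+x_1z+x_2z^2+\sum_{j\in S}\frac{q_jt_j}{z-z_j}
\label{etahat}
\ee
for some function $\hat x_0$. Define $\cA$ and $\cB$ by
\be
\hat X=\e^{\phi}\cA\ ,\qquad \hat Y=\e^{-\phi}\cB\ ,\qquad \phi(z):=\varphi(z)-\sum_{j\in S}\frac{c_jt_j}{z-z_j}\ .
\ee
The poles of $\hat X$ and $\hat Y$ are fixed by $\{f_j,X\}=-\del_Yf_j$ and $\{f_j,Y\}=\del_Xf_j$. The poles of $\phi$ absorb exactly those terms in which the derivative acts on $\e^{c_jXY}$. What remains is
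\be
\cA=A_0+A_1z+\sum_{j\in S_-}\frac{s_j}{z-z_j}\ ,\qquad
\cB=B_0+B_1z+\sum_{j\in S_+}\frac{s_j}{z-z_j}\ .
\label{AB}
\ee
To state the residues, let $g_i(Z)=Z^{|q_i|}$, and let $Z_i$ be $\cA(z_i)$ for $i\in I_+$ and $\cB(z_i)$ for $i\in I_-$. Then
\be
\hat f_i=g_i(Z_i)\,\e^{q_i\phi(z_i)+c_i\hat\eta(z_i)}\ ,\qquad
s_j=\sigma_j\eps_j\,g_j'(Z_j)\,\e^{q_j\phi(z_j)+c_j\hat\eta(z_j)}\ ,
\label{system}
\ee
where a graviton's own pole is omitted.

The coefficients $A_1$ and $B_1$ in \eqref{AB} are the original ones, whereas $A_0$ and $B_0$ differ from theirs by nilpotent terms. We adopt these four coefficients as coordinates. A nilpotent change of coordinates alters the integrand by an exact form, here of the kind treated in section~\ref{sec:GH}, so we may integrate over their real slice. From now on $x_0=A_0B_0$ and $r=A_0B_1-A_1B_0$ refer to the new coordinates. Expanding $\hat\eta=\cA\cB$ at large $z$ gives $x_2=A_1B_1$, $x_1=A_0B_1+A_1B_0$ and
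\be
\hat x_0=x_0+U\ ,\qquad U:=A_1\sum_{j\in S_+}s_j+B_1\sum_{j\in S_-}s_j\ .
\label{U}
\ee

The volume form is $\hat\Sigma_0\wedge\Sigma_2$, where $\hat\Sigma_0$ is the coefficient of $z^0$ in the large $z$ expansion of $\hat\Sigma(z)=\rd\cA\wedge\rd\cB+\rd\phi\wedge\rd\hat\eta$. With $C:=\sum_{j\in S}c_jt_j$,
\be
\hat\Sigma_0=\rd A_0\wedge\rd B_0+\rd\log A_1\wedge\rd U+\rd x_1\wedge\rd\Big(\frac\nu2\hat x_0+C\Big)\qquad\hbox{mod }\rd x_2\ .
\ee
When this is wedged with $\Sigma_2=\rd\psi\wedge\rd x_2$, we may replace $\rd\log A_1$ by $\nu\,\rd x_1/2$. Hence
\be
\vol=\big(1+\nu r+W(\nu U+C)\big)\,\rd^4A\ ,\qquad W:=B_1\frac{\del}{\del B_0}-A_1\frac{\del}{\del A_0}\ ,
\label{newvol}
\ee
where $\rd^4A=\rd A_0\wedge\rd B_0\wedge\rd A_1\wedge\rd B_1$. No inverse power of $V$ appears in any of these equations.

\subsection{Extracting the amplitude}

Regard \eqref{etahat}, the definition of $\phi$, and \eqref{AB}--\eqref{U} as a system for the $t_j$ and $s_j$, with the $q_i$ as fixed parameters. It can be solved by iteration for any functions $g_i$. With $\vol$ given by \eqref{newvol}, the coefficient \eqref{H} is linear in each $g_i$. We may therefore take $g_i(Z)=\e^{u_iZ}$ and recover the states \eqref{states} at the end, by applying
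\be
\mathcal{D}:=\prod_{i=1}^n\left.\Big(\frac{\del}{\del u_i}\Big)^{|q_i|}\right|_{u=0}\ .
\ee
With this choice $s_j=\sigma_ju_jt_j$ and $U=\sum_{j\in S}w_jt_j$, where $w_i=A_1u_i$ for $i\in I_+$ and $w_i=-B_1u_i$ for $i\in I_-$. Introduce the symmetric $n\times n$ matrix
\be
L_{ij}=\frac{q_ic_j-c_iq_j+m_{ij}}{z_{ij}}\ ,\qquad L_{ii}=-\sum_{j\neq i}L_{ij}\ ,\qquad
m_{ij}:=\frac{\sigma_i-\sigma_j}{2}\,u_iu_j\ .
\label{L}
\ee
Then \eqref{system} becomes
\be
\hat f_i=e_i\exp\Big(\sum_{j\in S}N_{ij}t_j\Big)\ ,\qquad N_{ij}=c_iw_j-L_{ij}\quad(i\neq j)\ ,\qquad N_{ii}=0\ ,
\label{linear}
\ee
with $e_i=\exp(\im k_i\cdot x+u_iA(z_i))$ for $i\in I_+$, and the same with $B(z_i)$ for $i\in I_-$. In the matrix expressions below, all rows and columns are restricted to $S$.

The vector field $W$ annihilates $N_{ij}$ and $w_i$, while $W\log e_i=rc_i-w_i$. Applying it to $t_j=\eps_j\hat f_j$ gives $Wt=(1-TN)^{-1}T(rc-w)$, where $T={\rm diag}(t_j)$. So the density in \eqref{newvol} is
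\be
\rho(t)=1+\nu r+(c+\nu w)^{\sf T}(1-TN)^{-1}T\,(rc-w)\ .
\ee

We now use Good's form of Lagrange inversion~\cite{Good}. If $t_j=\eps_jG_j(t)$ for formal power series with $G_j(0)\neq0$, then for any power series $F$,
\be
[\eps_4\cdots\eps_n]\,F(t)=[t_4\cdots t_n]\ F(t)\,\det\Big(\delta_{ij}-t_i\frac{\del\log G_i}{\del t_j}\Big)\prod_{j\in S}G_j(t)\ .
\ee
For us $F=\rho\,\hat f_1\hat f_2\hat f_3$ and $G_j=\hat f_j$, so the determinant is $\det(1-TN)$. By the Schur complement formula,
\be
\rho\,\det(1-TN)=\det T\ \det\begin{pmatrix}T^{-1}-N&w-rc\\ (c+\nu w)^{\sf T}&1+\nu r\end{pmatrix}\ ,
\label{schur}
\ee
which has degree at most one in each $t_j$. The other factors multiply to $\prod_{i=1}^ne_i\,\exp(\sum_jd_jt_j)$, with $d_j=\sum_{i=1}^nN_{ij}$. Taking the coefficient of $t_4\cdots t_n$ therefore removes $\det T$ from \eqref{schur} and replaces $T^{-1}$ by ${\rm diag}(d_j)$. From \eqref{linear},
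\be
{\rm diag}(d_j)-N=L'-c\,w^{\sf T}\ ,\qquad L':=L+\Big(\sum_{i=1}^nc_i\Big)\,{\rm diag}(w_j)\ .
\ee
We arrive at
\be
\cH_n=-\frac{1}{(z_{12}z_{23}z_{31})^2}\int\rd^4A\ \mathcal{D}\left[\,\prod_{i=1}^ne_i\ \det
\begin{pmatrix}L'&c&w\\ c^{\sf T}&-\nu&1\\ w^{\sf T}&1&r\end{pmatrix}\right]\ .
\label{gauss}
\ee
To see that this is the same determinant, pivot on the entry $1$ in the last row. This returns the matrix obtained from \eqref{schur}, with an overall minus sign.

\subsection{The spacetime integral}

The integrand of \eqref{gauss} is a polynomial in $A$ and $B$ times $\e^{\im k\cdot x}$, and $k\cdot x$ is a non-degenerate real quadratic form on $\mathbb{R}^4$. The integral is thus given by Wick's rule, with $\int\rd^4A\,\e^{\im k\cdot x}=4\pi^2/k^2$ and with contractions linear in $k/k^2$. It follows that {\it for any charges and any $n\geq3$, the amplitude is a polynomial in $\nu$, $c_i$, $z_i$, $1/z_{ij}$ and $1/k^2$}. This also continues it to complex $k$.

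A choice of axes makes all the contractions drop out. Use the rotational symmetry of the background to align the $x_1$-axis with $k$, before parametrizing the states. Then
\be
\sum_ic_i=0\ ,\qquad \sum_i(c_iz_i^2+\nu q_iz_i)=0\ ,\qquad \im k\cdot x=K(A_0B_1+A_1B_0)\ ,
\label{frame}
\ee
where $K=\sum_ic_iz_i$ and $k^2=-K^2$. Now $L'=L$ is independent of position, so the determinant in \eqref{gauss} is a constant multiple of $r$ plus a function of $A_1$ and $B_1$ alone. Both terms are annihilated by the Wick operator $\del_{A_0}\del_{B_1}+\del_{A_1}\del_{B_0}$. The Gaussian average of the determinant is therefore its value at the stationary point of $\prod_ie_i$, which is
\be
A(z)=-\frac1K\sum_{j\in I_-}u_j(z+z_j)\ ,\qquad B(z)=-\frac1K\sum_{i\in I_+}u_i(z+z_i)\ .
\ee
At this point
\be
w_i=-\frac1K\sum_{j=1}^nm_{ij}\ ,\qquad r=-\frac{1}{K^2}\sum_{i<j}m_{ij}z_{ij}\ .
\label{saddle}
\ee
With $L$ as in \eqref{L} and $w,r$ as in \eqref{saddle}, the MHV amplitude on self-dual Taub--NUT is
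\be
\cM_n=\frac{4\pi^2}{K^2}\,\frac{z_{12}^8}{(z_{12}z_{23}z_{31})^2}\ \mathcal{D}\left[
\exp\bigg(\!-\!\!\sum_{i\in I_+,\,j\in I_-}\!\!\frac{z_i+z_j}{K}\,u_iu_j\bigg)
\det\begin{pmatrix}L&c&w\\ c^{\sf T}&-\nu&1\\ w^{\sf T}&1&r\end{pmatrix}\right]\ .
\label{TN}
\ee
The rows and columns of $L$, $c$ and $w$ run over $4,\ldots,n$, so the determinant has size $n-1$.

For example, when $n=3$ and $q_1,q_2>0$, equations \eqref{TN} and \eqref{frame} give
\be
\cH_3=\frac{4\pi^2\,|q_3|!}{(k^2)^3}\ \frac{c_1c_2z_{12}+\nu(q_1c_2-c_1q_2)}{z_{12}z_{23}z_{31}}\ \prod_{a=1,2}\Big(-\frac{z_a+z_3}{K}\Big)^{q_a-1}\ .
\ee

The symmetry proved in section~\ref{sec:sym} is not manifest in \eqref{TN}, so it provides a test that can be carried out by hand. Set $\nu=1$. For $q=(1,1,-1,-1)$, $z=(0,1,2,4)$ and $c=(4,-3,-2,1)$, one finds $k^2\cH_4/4\pi^2=-37/324$ whether the row kept in $L$ is $1$, $3$ or $4$. For $q=(1,1,1,1,-4)$, $z=(0,2,3,-2,1)$ and $c=(-3,1,-1,1,2)$, one finds $k^2\cH_5/4\pi^2=-476/15$ whether the rows kept are $\{1,2\}$ or $\{2,4\}$. In each case the denominator $(z_{12}z_{23}z_{31})^2$ is formed from the three deleted labels.

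\section{Conclusions and future directions}

We have shown that Hodges' determinant describes MHV scattering on every self-dual vacuum spacetime. The background enters only through the linear wavefunctions, the connection that differentiates them, and the final integral. The reason is that positive helicity gravitons interact through a Poisson bracket which they do not deform. On self-dual Taub--NUT the final integral is Gaussian in suitable coordinates, and this gives the closed formula \eqref{TN}.

Some questions remain open. On a general background \eqref{main} is an identity modulo exact forms, and we have shown that these integrate to zero only for Gibbons--Hawking metrics. Other instantons, such as the ALE spaces of types $D$ and $E$, need their own choice of states and contour. With several centres we have not evaluated the Fourier integral, and we do not expect it to be rational, since gravitons can scatter between the centres. Finally, our argument is confined to two negative helicity gravitons. A third would require the graviton propagator on the deformed background, and it would be interesting to know whether \eqref{step} constructs this as simply as it constructs the wavefunctions.

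\appendix

\section{Solving the Recursion}
\label{sec:forest}

Here we prove \eqref{forest}. In Darboux coordinates, \eqref{recursion} shows that $C_S$ is a multilinear differential operator in $y$ with constant coefficients. It is therefore determined by its symbol, obtained by replacing $\del/\del y$ acting on $f_i$ with a commuting two-component variable $p_i$. Put $E_{ij}=-[p_i\,p_j]/z_{ij}=E_{ji}$. The recursion for the symbol is
\be
C_S=\sum_{i\neq m}E_{im}\ C_{S\setminus m}\Big|_{p_i\to p_i+p_m}\ ,\qquad C_\emptyset=1\ .
\label{symbol}
\ee
For three roots, the fact that a minor of Hodges' matrix solves \eqref{symbol} is the result of~\cite{GHM}. We give a short proof valid for any non-empty $R$.

The symbol of $\Phi$ is the Laplacian matrix of the complete graph on $R\cup S$ with edge weights $E_{ij}$. By the matrix-tree theorem~\cite{Chaiken}, its principal minor on $S$ is
\be
F_S=\sum_{\rm forests}\ \prod_{{\rm edges}\ ij}E_{ij}\ ,
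\ee
where the sum is over spanning forests in which each tree contains exactly one element of $R$.

Regard $F_S$ as a function of $z_m$. It vanishes at infinity, since $m$ lies on at least one edge of each forest. Its only singularities are simple poles at the other $z_i$, and the pole at $z_i$ comes from the forests that contain the edge $im$.

Contracting this edge gives a forest on the remaining vertices. Conversely, each edge $li$ of the contracted forest can be attached to either $i$ or $m$, independently of the others. At $z_m=z_i$ the sum of these two choices is $E_{li}+E_{lm}$, which equals $E_{li}$ with $p_i$ replaced by $p_i+p_m$. The polar part of $F_S$ at $z_i$ is therefore $E_{im}\,F_{S\setminus m}|_{p_i\to p_i+p_m}$.

The partial fraction expansion of $F_S$ is thus exactly \eqref{symbol}, and $F_\emptyset=1$, so $C_S=F_S$. Choosing the affine Darboux coordinates of section~\ref{sec:setup} turns $\del/\del y$ into $D_{\dot\alpha}$, which proves \eqref{forest}.

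\end{document}
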